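\documentclass[12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,enumerate,tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\cyc}{\overline{C}}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the group law\\ on a tropical elliptic curve}
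\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\section{Introduction}

A tropical elliptic curve $C\subseteq\rr^2$ consists of a cycle $\cyc$ with trees attached to it. Its Jacobian is the group of divisors of degree $0$, modulo differences of stable intersections of $C$ with two curves having the same Newton polygon. Write $L$ for the lattice length of $\cyc$, and $d_C(P,Q)\in\rr/L\zz$ for the signed lattice distance along $\cyc$. We give a short proof of Vigeland's theorem \cite{Vig}:

\begin{theo}\label{main}
Let $\oo$ be a point on the cycle $\cyc$ of a tropical elliptic curve $C$.
\begin{enumerate}
\item The map $P\mapsto P-\oo$ is a bijection from $\cyc$ to $\Jac(C)$.
\item For the addition which $\cyc$ inherits from $\Jac(C)$,
$$d_C(\oo,P+Q)=d_C(\oo,P)+d_C(\oo,Q).$$
\item With this addition, $\cyc$ is isomorphic to the group $S^1$.
\end{enumerate}
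\end{theo}

The closest earlier proof is that of Yoshitomi \cite{Y1,Y2}, who completed the argument of the preprint \cite{Vig}, and whose outline we keep. He obtains the necessary equivalences from four different constructions of auxiliary curves, and proves injectivity by a deformation in the space of all plane tropical curves. The Abel--Jacobi theorem of Mikhalkin and Zharkov \cite{MZ} also leads to Theorem \ref{main}, but only once it is known that the principal divisors of the metric graph $C$ come from the plane. That comparison is the main result of \cite{Y2}.

Our observation is that all the necessary equivalences come from one formula: in coordinates adapted to a vertex, compare the polynomials
$$\max\{-\xi,\ \xi-t,\ \eta,\ -\eta\}\qquad\text{and}\qquad \max\{-\xi,\ \xi-t,\ \eta,\ -\eta,\ h\}.$$
The resulting relation says that the classes of short segments behave like an electric current on $C$ which vanishes on the rays. Such a current can only run around the cycle. Injectivity is a telescoping sum.

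The proof occupies Sections \ref{divisors} and \ref{group}. In \cite{Vig} the two polynomials defining a principal divisor are asked to have the same degree, and Section \ref{other} deals with both readings of this condition. If they must have full support, the Jacobian is the same as ours for every $C$. If they are arbitrary, it is the same as ours when $C$ has full support, while for other $C$ the theorem can then be false.

\section{Definitions}

We work in $\rr^2$, setting the third homogeneous coordinate equal to $0$, and use ordinary notation for maxima and sums. The basic facts recalled in this section can be found in \cite[Sections 3 and 4]{RGST}.

A {\em tropical polynomial} is a function $f(p)=\max_{\av}(c_{\av}+\av\cdot p)$, where $\av$ runs through a finite subset of $\zz^2$ and $c_{\av}\in\rr$. The convex hull of this subset is the {\em Newton polygon} $\Delta_f$. The {\em tropical curve} $V(f)$ is the set where $f$ is not locally affine. Across an edge of $V(f)$ the gradient of $f$ jumps by $m$ times a primitive normal vector, and $m$ is the {\em weight} of the edge. Edges are taken to be closed, and rays count as edges. A segment from $P$ to $P+s\vv$, with $\vv\in\zz^2$ primitive, has {\em lattice length} $|s|$. All lengths and slopes along edges refer to lattice length.

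A tropical curve is {\em smooth} if all weights are $1$ and each vertex has three edges, whose outgoing primitive vectors are $\vv$, $\ww$ and $-\vv-\ww$ for some basis $\vv,\ww$ of $\zz^2$. Let $\Ga_d$ be the convex hull of $(0,0)$, $(d,0)$ and $(0,d)$.

\begin{Def}
A {\em tropical elliptic curve} is a smooth curve $C=V(F)$ such that $\Delta_F\subseteq\Ga_3$ and $(1,1)$ lies in the interior of $\Delta_F$.
\end{Def}

We fix such a curve. It is a connected graph with exactly one cycle $\cyc$. The components of $C\smallsetminus\cyc$ are trees, called {\em tentacles}.

A curve $V(f)$ is {\em transversal} to $C$ if neither curve contains a vertex of the other. If an edge of $C$ with primitive vector $\vv$ then crosses an edge of $V(f)$ with primitive vector $\ww$ and weight $m$, the crossing has {\em multiplicity} $m|\det(\vv,\ww)|$. For arbitrary $f$, the intersection of $C$ with a generic translate of $V(f)$ has a limit, with multiplicities, as the translation tends to $0$ \cite[Theorem 4.3]{RGST}. This limit is the {\em stable intersection}.

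\section{Divisors and slopes}\label{divisors}

A {\em divisor} is a finite formal sum of points of $C$ with integer coefficients. Its {\em degree} is the sum of the coefficients, and $\Div^0(C)$ is the group of divisors of degree $0$. We write $\divv f$ for the stable intersection of $C$ and $V(f)$.

The next lemma is well known. It says that $\divv f$ is the divisor attached to the function $f|_C$ in \cite{MZ} and \cite{AR}.

\begin{lem}\label{slopes}
The coefficient of $P$ in $\divv f$ is the sum $\ord_P f$ of the slopes of $f$ in the two or three directions in which $C$ leaves $P$.
\end{lem}

\begin{proof}
Suppose first that $V(f)$ is transversal to $C$. If $P\notin V(f)$, then $f$ is affine near $P$, and $\ord_Pf=0$ because the primitive vectors leaving $P$ add up to zero. At a crossing, the gradient of the convex function $f$ jumps by $m$ times a primitive normal to $\ww$, so $\ord_Pf=m|\det(\vv,\ww)|$.

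In general, take a small neighbourhood $U$ of $P$ in $C$, consisting of two or three segments, with $f$ affine on each of them and a little beyond its far end. Put $f_\e(p)=f(p-\e)$ for small generic $\e\in\rr^2$. By the first case, $\divv f_\e$ has $\sum_{Q\in U}\ord_Qf_\e$ points in $U$. This sum telescopes to the sum of the outward slopes of $f_\e$ at the ends of $U$. Since the $f_\e$ are convex and tend to $f$, these slopes tend to those of $f$, whose sum is $\ord_Pf$.
\end{proof}

\begin{Def}\label{principal}
A divisor is {\em principal} if it equals $\divv f-\divv g$ with $\Delta_f=\Delta_g$. We write $D\sim D'$ if $D-D'$ is principal.
\end{Def}

Principal divisors form a group, since both $\divv f$ and $\Delta_f$ are additive in $f$. If $\Delta_f=\Delta_g$, the function $\ph=f-g$ is bounded, and hence constant far out on each ray of $C$. Cut the rest of $C$ into finitely many segments $AB$, each inside an edge, on which $\ph$ has constant slope $m_{AB}\in\zz$ from $A$ to $B$. Lemma \ref{slopes} gives
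\begin{equation}\label{segments}
\divv f-\divv g=\sum m_{AB}\,(A-B).
\end{equation}
In particular, principal divisors have degree $0$. The {\em Jacobian} $\Jac(C)$ is the quotient of $\Div^0(C)$ by the principal divisors.

\section{The group law}\label{group}

\subsection{A coordinate on the cycle}

Let $\pi\colon\rr/L\zz\to\cyc$ be the counter-clockwise parametrization by lattice length with $\pi(0)=\oo$. Define $\la\colon C\to\rr/L\zz$ to be the inverse of $\pi$ on $\cyc$, and constant on the closure of each tentacle. Extend $\la$ additively to divisors. The signed lattice distance on $\cyc$ is $d_C(P,Q)=\la(Q)-\la(P)$. (It has to be read modulo $L$ in Theorem \ref{main}, as the case $P=Q=\pi(L/2)$ shows.)

We need the easy half of the tropical Abel theorem \cite{MZ}.

\begin{lem}\label{abel}
If $D$ is principal, then $\la(D)=0$.
\end{lem}

\begin{proof}
Apply $\la$ to \eqref{segments}. A segment in a tentacle contributes $0$. A segment $AB$ in $\cyc$, oriented counter-clockwise, contributes $-m_{AB}$ times its length, which is $\ph(A)-\ph(B)$. Around the cycle these terms cancel.
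\end{proof}

\subsection{The rectangle relation}

For $h>0$, an {\em $h$-step} is an oriented segment $AB$ of length $h$ inside an edge of $C$. Its {\em class} is the class of $B-A$ in $\Jac(C)$.

\begin{lem}\label{rect}
There is an $h_0>0$ such that the following hold for $0<h<h_0$.
\begin{enumerate}[\upshape(a)]
\item Two $h$-steps in the same edge and with the same direction have the same class.
\item The classes of the three $h$-steps leaving a vertex add up to $0$.
\item Every $h$-step in a ray has class $0$.
\end{enumerate}
\end{lem}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\fill[black!8] (-1,-1) rectangle (5,1);
\draw[dashed] (-1,-1) rectangle (5,1);
\draw (0,0)--(8.5,0);
\draw (0,0)--(0,1.8);
\draw (0,0)--(-1.6,-1.6);
\draw[very thick,->] (0,0)--(0,1);
\draw[very thick,->] (0,0)--(-1,-1);
\draw[very thick,->] (4,0)--(5,0);
\fill (0,0) circle (2pt);
\fill (4,0) circle (2pt);
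\node[below right] at (0,0) {$V$};
\node[below] at (4,0) {$P(t)$};
\node[below right] at (5,0) {$P(t+h)$};
\node[above right] at (0,1) {$Q(h)$};
\node[left] at (-1.1,-0.9) {$R(h)$};
\node[above] at (8,0) {$E$};
\node at (2.3,0.55) {$K$};
\end{tikzpicture}
\caption{The rectangle $K$ and the three steps in \eqref{relation}.}\label{fig}
\end{center}
\end{figure}

\begin{proof}
Let $V$ be a vertex and $E$ an edge at $V$, of length $\ell\le\infty$. By smoothness there are coordinates $(\xi,\eta)$, differing from the given ones by a translation and an element of $GL_2(\zz)$, in which $V$ is the origin and the points at distance $s$ from $V$ on $E$ and on the other two edges are
$$P(s)=(s,0),\qquad Q(s)=(0,s),\qquad R(s)=(-s,-s).$$
For $0\le t\le\ell/2$, consider the tropical polynomial
$$g_t=\max\{-\xi,\ \xi-t,\ \eta,\ -\eta\}.$$
If $E$ is a ray we allow $t=\infty$, in which case the term $\xi-t$ is omitted. Because of the terms $\pm\eta$, the Newton polygon of $g_t$ contains $0$, so it is also the Newton polygon of $\max\{g_t,h\}$. The difference $\ph=\max\{g_t,h\}-g_t$ vanishes outside the rectangle or half-strip
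$$K=\{g_t\le h\}=\{-h\le\xi\le t+h,\ |\eta|\le h\}.$$

The part $0\le\xi\le\ell/2$ of $E$ has positive distance from the edges not containing $V$. Hence $K$ misses those edges for all $h$ below a bound $h_0$ independent of $t$. We choose one $h_0$ for the finitely many pairs $(V,E)$, smaller than half the length of every edge. On the three edges at $V$ we have
$$g_t(P(s))=\max\{0,s-t\},\qquad g_t(Q(s))=g_t(R(s))=s.$$
Thus $\ph$ equals $h$ between $V$ and $P(t)$, has slope $-1$ along the three steps in Figure \ref{fig}, and vanishes on the rest of $C$. By \eqref{segments},
\begin{equation}\label{relation}
\bigl(P(t+h)-P(t)\bigr)+\bigl(Q(h)-V\bigr)+\bigl(R(h)-V\bigr)\sim0,
\end{equation}
where the first step is absent if $t=\infty$.

The case $t=0$ is (b). Subtracting the case $t=\infty$ from the case of finite $t$ gives (c). Finally, \eqref{relation} shows that the class of $P(t+h)-P(t)$ is the same for all finite $t\le\ell/2$. This gives (a): on a bounded edge we apply it from both ends, and a step containing the midpoint is covered both times.
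\end{proof}

\begin{remark}
On the graph $C$, the function $\ph$ is a chip-firing move in the sense of \cite{HMY}. The point of the proof is that this move is cut out in the plane by inserting a constant term in a polynomial. Statements (a) and (c) are proved by two other constructions in \cite[Lemmas 3.2 and 3.4]{Y2}. Statement (b), which is Kirchhoff's current law, takes the place of the further constructions in \cite[Lemmas 3.5 and 5.1]{Y2}.
\end{remark}

\subsection{Determination of the Jacobian}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<h<h_0$, and let $E$ be a bounded edge of a tentacle. Add the relations (b) over all vertices which $E$ separates from $\cyc$. The two steps in an edge joining two of these vertices cancel by (a), and the steps in rays vanish by (c). A single step in $E$ remains. Hence all $h$-steps in the edges of the tentacles have class $0$. As $h<h_0$ is arbitrary, every point of $C$ is equivalent to a point of $\cyc$.

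At a vertex of $\cyc$ the third edge belongs to a tentacle, so (b) now says that the counter-clockwise steps arriving at and leaving the vertex have the same class. By (a), all counter-clockwise $h$-steps in $\cyc$ have the same class. It follows that for $s,t>0$,
\begin{equation}\label{arcs}
\pi(s+t)-\pi(s)\sim\pi(t)-\pi(0).
\end{equation}
Indeed, divide $[0,t]$ into intervals shorter than $h_0$, cutting at every $r$ for which $\pi(r)$ or $\pi(s+r)$ is a vertex. This writes the two sides of \eqref{arcs} as sums of counter-clockwise steps of matching lengths.

By \eqref{arcs}, the map
$$\tau\colon\rr/L\zz\longrightarrow\Jac(C),\qquad \tau(t)=\pi(t)-\oo,$$
is a homomorphism. It is surjective, since the divisors $P-\oo$ with $P\in C$ generate $\Div^0(C)$ and each $P$ is equivalent to a point of $\cyc$. It is injective by Lemma \ref{abel}, since $\la(\pi(t)-\oo)=t$. So $P\mapsto P-\oo$ is a bijection $\cyc\to\Jac(C)$, and for the induced addition the map $P\mapsto\la(P)=d_C(\oo,P)$ is an isomorphism from $\cyc$ to $\rr/L\zz\cong S^1$. This proves all three statements.
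\end{proof}

\section{Other definitions of principal divisors}\label{other}

It remains to compare Definition \ref{principal} with the condition in \cite{Vig} that $f$ and $g$ be homogeneous of the same degree. Taken literally, this allows all pairs $f,g$, since any two polynomials can be homogenized to a common degree. As Yoshitomi observed \cite[Remark 1.4]{Y1}, that can be too many.

\begin{ex}
The curve $C=V(x+y+\max\{1,x,-x,y,-y\})$ is elliptic. Its cycle is the boundary of $[-1,1]^2$, so $L=8$. Take $\oo=(1,0)$. The divisor
$$D=\divv\max\{x,0\}-\divv\max\{y,0\}=\pi(2)+\pi(6)-\pi(0)-\pi(4)$$
comes from two linear forms, and $D\sim\pi(4)-\oo$ by Theorem \ref{main}. Calling $D$ principal would therefore identify two different points of $\cyc$.
\end{ex}

We say that $f$, or $V(f)$, has {\em full support} of degree $d$ if $\Delta_f$ is a translate of $\Ga_d$. One can exclude the example by asking for full support either of $C$ or of $f$ and $g$; the second reading is that of \cite[Remark 1.3]{Y1}. We show that both give the group $\Jac(C)$ above. Call $(-1,0)$, $(0,-1)$ and $(1,1)$ the {\em standard directions}, and let $\Lambda$ be the union of the three half-lines from the origin in these directions.

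\begin{lem}\label{pad}
Let $X\subseteq\rr^2$ lie within bounded distance of $\Lambda$. For every tropical polynomial $g$ there is a polynomial $g^*\ge g$ of full support which equals $g$ on $X$.
\end{lem}

\begin{proof}
Let $T$ be the smallest translate of a triangle $\Ga_d$ containing $\Delta_g$, and put $H(p)=\max_{\av\in T}\av\cdot p$. Since $\Delta_g$ touches all three sides of $T$, the Lipschitz function $H-g$ is bounded on $\Lambda$, hence on $X$. Take $g^*=\max\{g,H-M\}$ with $M$ large.
\end{proof}

\begin{prop}
If $C$ has full support, then every divisor $\divv f-\divv g$ of degree $0$ is principal.
\end{prop}

\begin{proof}
The rays of $C$ are three in each standard direction. By Lemma \ref{pad} with $X=C$, and Lemma \ref{slopes}, we may assume that $f$ and $g$ have full support. After adding linear functions, $\Delta_f=\Ga_d$ and $\Delta_g=\Ga_e$. By Lemma \ref{slopes}, the degree of $\divv f$ is the sum of the eventual slopes of $f$ on the rays, namely $3d$. Likewise $\divv g$ has degree $3e$, so $d=e$.
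\end{proof}

\begin{prop}
On any tropical elliptic curve, every principal divisor equals $\divv f-\divv g$ for some $f$ and $g$ of full support and the same degree.
\end{prop}

\begin{proof}
These differences form a subgroup $G$ of the principal divisors. It suffices to prove Lemma \ref{rect} modulo $G$. The proof of Theorem \ref{main} then shows that $\la$ is injective on $\Div^0(C)/G$, and Lemma \ref{abel} finishes the argument.

If $K$ is bounded, or is a half-strip in a standard direction, replace $g_t$ by the polynomial $g_t^*$ given by Lemma \ref{pad} with $X=K$. This does not change $\ph$, because $g_t^*\ge g_t>h$ outside $K$. So (a) and (b) hold modulo $G$, and so does (c) for rays in standard directions.

Consider any other ray. After permuting the homogeneous coordinates, its primitive direction is $(-m,-n)$ with $m,n>0$. The ray is dual to a primitive lattice segment in the boundary of $\Delta_F$, on which $ma_1+na_2$ attains its minimum over $\Delta_F$. This minimum is less than the value $m+n$ at the interior point $(1,1)$, so each endpoint of the segment has a zero coordinate. The endpoints differ by $(n,-m)$, and are therefore $(n,0)$ and $(0,m)$. Thus $mn<m+n$, which means that $\min\{m,n\}=1$. Moreover, these endpoints are the points of $\Delta_F$ nearest to the origin on the two axes, so no other ray has a direction with both coordinates negative.

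Consequently $\max\{x,y\}$ has slope $-1$ far out on our ray and is bounded below on the rest of $C$. For $c\ll0$, formula \eqref{segments} shows that
$$\divv\max\{x,y,c+h\}-\divv\max\{x,y,c\}\in G$$
is the difference of the endpoints of an $h$-step in the ray. Together with (a), this gives (c).
\end{proof}

\end{document}
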